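\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Power growth and modified scattering]{Generic power growth of Sobolev norms and modified scattering for a wave guide nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of
\[(i\partial_t+\partial_{xx}-|D_y|)U=|U|^2U,\qquad (x,y)\in\R\times\T .\]
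For data with only odd Fourier modes in $y$, H.~Xu obtained modified scattering, and solutions whose $L^2_xH^s_y$ norms, $s>\frac12$, exceed every power of $\ln t$ along a sequence of times. We remove the symmetry assumption and lower the regularity. We then show that these norms can grow like a power of $t$, for all large $t$, with an exponent of optimal order. In Xu's space of data, power growth holds on an open dense subset of a small ball if $s>1$, and on no open subset if $s\le1$.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the transfer of energy to high frequencies for the Hamiltonian equation
\begin{equation}\label{WS}
(i\partial_t+\mathcal A)U=|U|^2U,\qquad \mathcal A:=\partial_{xx}-|D_y|,\qquad (x,y)\in\R\times\T .
\end{equation}
Mass and energy control the norm of $H^1_xL^2_y\cap L^2_xH^{1/2}_y$. We ask how fast the $L^2_xH^s_y$ norm of a small solution can grow when $s>\frac12$, and for how many data it does so.

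\subsection{Motivation}
\subsubsection{Wave guides}
Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} found unbounded orbits of the cubic Schr\"odinger equation on $\R\times\T^d$ by proving modified scattering to a resonant system. Xu \cite{Xu} applied their method to \eqref{WS}, with the norms
\[\|F\|_S=\|F\|_{H^N}+\|xF\|_{L^2},\quad \|F\|_{S^+}=\|F\|_S+\|(1-\partial_{xx})^4F\|_S+\|xF\|_S\]
and $N\ge13$. Her data are small in $S^+$ and satisfy $U_0(x,y+\pi)=-U_0(x,y)$, which splits the resonant system into two cubic Szeg\H o equations. Using \cite{GG17}, she obtained solutions such that
\begin{equation}\label{logs}
\limsup_{t\to+\infty}\frac{\|U(t)\|_{L^2_xH^s_y}}{(\ln t)^M}=\infty\qquad\text{for all }s>\tfrac12\text{ and all }M,
\end{equation}
and she conjectured that growth at this rate occurs on a dense $G_\delta$ subset of some Banach space. For the same equation on $\R^2$, Chen \cite{C1} constructed solutions with $\|U(t)\|_{L^2_xH^1_y}\simeq\ln t$. He pointed out that on the cylinder no solution was known whose norm tends to infinity.

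\subsubsection{The Szeg\H o and half wave equations}
G\'erard and Grellier derived the Szeg\H o equation from the half wave equation on $\T$ in \cite{GG12b}, and proved generic superpolynomial growth for it, along sequences of times, in \cite{GG17}. Perturbing its zero mode preserves one of its two Lax pairs. Xu \cite{Xu14} used this to find exponential growth for a linear perturbation, and G\'erard and Grellier \cite{GG20} used it to find an open set of unbounded orbits for a damped equation. Recently Chen \cite{C2} turned the orbits of \cite{Xu14} into solutions of the half wave equation which grow exponentially in $H^s$, $\frac12<s<\frac32$. Their energy is bounded from below. For small solutions of \eqref{WS} we need growth in the scale invariant resonant system itself.

\subsection{Main results}
We use the unitary Fourier transform $\mathcal F$ in $x$ and the measure $dy/2\pi$. The profile of a solution is $W(t):=\mathcal Fe^{-it\mathcal A}U(t)$. For functions $u$ on $\T$, set
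\[N^t(u):=e^{it|D|}\big(|e^{-it|D|}u|^2e^{-it|D|}u\big),\qquad R(u):=\frac1{2\pi}\int_0^{2\pi}N^t(u)\,dt .\]
The resonant system is
\begin{equation}\label{RS}
i\partial_\tau u=R(u).
\end{equation}
Its flow $\Phi_\tau$ acts on functions of $(\xi,y)$, with $\xi$ as a parameter.

For $\ba=(a_1,a_2,a_3)\in[0,\infty)^3$, let $\Sigma^\ba$ be the space with norm
\[\|F\|_\ba:=\|\langle x\rangle^{a_1}F\|_{L^2}+\|\langle D_y\rangle^{a_2}F\|_{L^2}+\|\langle D_x\rangle^{a_3}F\|_{L^2}.\]
We write $\|\cdot\|_\ba$ also for the corresponding norm on $X^\ba:=\mathcal F\Sigma^\ba$. We fix an index $\ba_0=(\alpha,\sigma,0)$ which is \emph{admissible}, meaning that
\begin{equation}\label{adm}
\frac1{2\alpha}+\frac1\sigma<1 .
\end{equation}
In the next two theorems, $\ba\ge\ba_0$ componentwise, $\theta<1$ is any number such that $\theta\ba_0$ is admissible, and the positive constants $\e_0,c,C$ depend on $\ba_0,\ba,\theta$. No symmetry is assumed.

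\begin{theorem}\label{MS}
Let $U_0\in\Sigma^\ba$ and $\e:=\|U_0\|_{\ba_0}\le\e_0$. The solution of \eqref{WS} with datum $U_0$ satisfies $W\in C([0,\infty);X^\ba)$ and
\begin{equation}\label{decay}
\|U(t)\|_{L^\infty}\le C\e t^{-1/2},\qquad \|W(t)\|_\ba\le Ct^{C\e^2}\|U_0\|_\ba,\qquad t\ge1 .
\end{equation}
Moreover, there is $G_0\in X^{\theta\ba}$ such that
\[\|G_0\|_{\theta\ba}+\sup_{t\ge1}t^c\|W(t)-\Phi_{\frac12\ln t}G_0\|_{\theta\ba}\le C\|U_0\|_\ba .\]
\end{theorem}

\begin{theorem}\label{MWO}
Let $G_0\in X^\ba$ and $\e:=\|G_0\|_{\ba_0}\le\e_0$. There is a solution of \eqref{WS} such that $W\in C([0,\infty);X^{\theta\ba})$, $\|U(t)\|_{L^\infty}\le C\e t^{-1/2}$ for $t\ge1$, and
\[\|U(0)\|_{\theta\ba}+\sup_{t\ge1}t^c\|W(t)-\Phi_{\frac12\ln t}G_0\|_{\theta\ba}\le C\|G_0\|_\ba .\]
\end{theorem}

These theorems apply to data in $S=\Sigma^{(1,N,N)}$ as soon as $N>2$. For data in $S^+$ the convergence holds in $S$, as in \cite{Xu} (Remark~\ref{noloss}). The decay estimate in \eqref{decay} is false when $\frac1{2\alpha}+\frac1\sigma>1$ (Proposition~\ref{sharp}).

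We turn to growth. Let $B$ be a Banach space in which Schwartz functions are dense, with continuous inclusions
\[\Sigma^\bb\subset B\subset\Sigma^{\ba_0}\quad\text{for some }\bb=(b_1,b_2,b_3)\ge\ba_0 .\]
Both $S$ and $S^+$ qualify when $N>2$. Put $B_\e=\{\|U_0\|_B<\e\}$ and
\[\underline\kappa_s(U_0):=\liminf_{t\to+\infty}\frac{\ln(1+\|U(t)\|_{L^2_xH^s_y})}{\ln t},\]
and let $\overline\kappa_s(U_0)$ be the corresponding upper limit.

\begin{theorem}\label{rate}
There are $c,C>0$ such that, for all small $\e$, some $U_0\in B_\e$ satisfies
\[\underline\kappa_s(U_0)\ge c\,\e^2(2s-1)\quad\text{for all }s>\tfrac12,\]
while every $U_0\in B_\e$ satisfies $\overline\kappa_s(U_0)\le C\e^2$ for $s\le\sigma$.
\end{theorem}

\begin{theorem}\label{generic}
The following holds for all small $\e$.
\begin{enumerate}
\item The data with $\underline\kappa_s>0$ for all $s>\frac12$ are dense in $B_\e$. The data satisfying \eqref{logs} form a dense $G_\delta$ subset of $B_\e$.
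\item Assume $\frac3{2\alpha}+\frac1{2\sigma}<1$, as one may for $B=S^+$. For every $s>1$, the set $\{\underline\kappa_s>0\}$ contains an open dense subset of $B_\e$.
\item The data with $\overline\kappa_1=0$ are dense in $B_\e$. Thus the range $s>1$ in {\rm(2)} is optimal.
\item Assume $b_1<\frac32$, as one may for $B=S$. The data with $\overline\kappa_s>0$ for all $s>\frac12$ contain a dense $G_\delta$ subset of $B_\e$.
\end{enumerate}
\end{theorem}

Theorem~\ref{rate} answers the question in \cite{C1}, and Theorem~\ref{generic}(1) proves Xu's conjecture for small data. We say nothing about large data, for which even global existence seems to be open.

\begin{remark}
The growth is produced by the zero mode, which the symmetry in \cite{Xu} removes. System \eqref{RS} consists of two Szeg\H o equations sharing this mode. We place a stable traveling wave on the nonpositive frequencies, and it drives a bubble on the positive frequencies to concentrate exponentially fast. This requires tuning one real parameter. On the wave guide the variable $\xi$ does the tuning, which is why the growth is stable.
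\end{remark}

\subsection{Organization of the paper}
Section 2 contains the basic estimates. Section 3 reduces \eqref{WS} to \eqref{RS}, by the factorization used by Hayashi and Naumkin \cite{HN} and a normal form as in \cite{GG12b}. Section 4, on the resonant system, is the core of the paper. The theorems are proved in Section 5, where the matching of solutions at dyadic times follows \cite{HPTV}. The appendix contains a lemma on Hankel operators and the sharpness of \eqref{adm}. No result of \cite{Xu} is used.

\section{Preliminary}
\subsection{Notation}
The scalar product $(\cdot|\cdot)$ of $L^2(\T)$ is linear in the first variable. We write $u=\sum u_pz^p$ with $z=e^{iy}$, and
\[\|u\|_{\ell^1}=\sum_p|u_p|,\qquad \|W\|_Z=\sup_\xi\|W(\xi,\cdot)\|_{\ell^1}.\]
The projector onto $L^2_+=\{u:u_p=0\text{ for }p<0\}$ is $\Pi$, and $\mathsf T_gh=\Pi(gh)$. For a Hankel matrix $\Gamma=(c_{j+k})_{j,k\ge0}$ and $s>1$,
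\begin{equation}\label{trace}
\sum_n|c_n|\le2\Tr|\Gamma|\lesssim_s\Big(\sum_n\langle n\rangle^{2s}|c_n|^2\Big)^{1/2}.
\end{equation}
For the first inequality, sum along the diagonal and the first superdiagonal. For the second, the part of $\Gamma$ with $\langle n\rangle\sim2^l$ has rank $O(2^l)$ and Hilbert--Schmidt norm $\lesssim2^{l/2}\|c\|_{\ell^2(\langle n\rangle\sim2^l)}$.

\subsection{The non-linearity}
Let $M_t=\mathcal Fe^{ix^2/4t}\mathcal F^{-1}$. The formula for the Schr\"odinger kernel gives
\begin{equation}\label{factor}
U(t,x,y)=(2it)^{-1/2}e^{ix^2/4t}\big(e^{-it|D_y|}M_tW\big)\Big(\frac x{2t},y\Big).
\end{equation}
Hence $\|U(t)\|_{L^\infty}\le(2t)^{-1/2}\|M_tW\|_Z$, and \eqref{WS} becomes
\begin{equation}\label{eqW}
i\partial_tW=\mathcal N^t(W):=\frac1{2t}M_t^{-1}N^t(M_tW).
\end{equation}

\subsection{Norms}
Choose $\alpha_1\in(\frac12,1)$ and $\sigma_1>1$ with $\frac{\alpha_1}{\theta\alpha}+\frac{\sigma_1}{\theta\sigma}\le1$. Then
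\[X^{\theta\ba_0}\subset H^{\alpha_1}_\xi H^{\sigma_1}_y\subset Y:=L^2_{\xi,y}\cap C_0(\R_\xi;H^{\sigma_1}_y),\qquad \|\cdot\|_Z\lesssim\|\cdot\|_Y .\]
The space $Y$ is an algebra, and $M_t$ is an isometry of $X^{\ba_0}$ and of $X^{\theta\ba_0}$. Put $\gamma=(2\alpha_1-1)/4$. The function $(e^{\pm ix^2/4t}-1)\langle x\rangle^{-\alpha_1}$ is $O(t^{-\gamma})$ in $L^2\cap L^\infty$, so
\begin{equation}\label{Mt}
\|(M_t^{\pm1}-1)W\|_Y\lesssim t^{-\gamma}\|W\|_{\theta\ba_0},\qquad t\ge1 .
\end{equation}
We shall also use the interpolation inequality $\|W\|_{\theta\ba}\lesssim\|W\|_{L^2}^{1-\theta}\|W\|_\ba^\theta$.

\begin{lemma}\label{tame}
Let $U,U'$ correspond to $W,W'$ by \eqref{factor}. For every $\ba\in[0,\infty)^3$ and $t>0$,
\begin{align*}
\|\mathcal N^t(W)\|_\ba&\lesssim\|U\|_{L^\infty}^2\|W\|_\ba,\\
\|\mathcal N^t(W)-\mathcal N^t(W')\|_{L^2}&\lesssim(\|U\|_{L^\infty}^2+\|U'\|_{L^\infty}^2)\|W-W'\|_{L^2}.
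\end{align*}
The same bounds hold for $N^t$ and $R$, with $\|W\|_Z,\|W'\|_Z$ in place of $\|U\|_{L^\infty},\|U'\|_{L^\infty}$.
\end{lemma}
\begin{proof}
We use the standard inequality $\||f|^2f\|_{H^a}\lesssim\|f\|_{L^\infty}^2\|f\|_{H^a}$, $a\ge0$, in one variable, and integrate in the other. For $\mathcal N^t$, apply it to $U$ in $x$ and in $y$, and to $e^{-it|D_y|}M_tW$ in $\xi$. For $N^t$, apply it to $e^{-it|D_y|}W$ in $\xi$ and in $y$; the weight $\langle\xi\rangle^{a_3}$ is handled pointwise. Averaging in $t$ gives the bound for $R$. The difference bounds follow from H\"older's inequality.
\end{proof}

The trilinear versions of these bounds show that, for $t\ge1$ and $\ba\ge\theta\ba_0$, \eqref{eqW} is an ordinary differential equation in $X^\ba$ whose vector field is Lipschitz on bounded sets.

On $[0,1]$ we argue as in \cite{BIK}. By the Strichartz estimate for each Fourier mode in $y$ and Minkowski's inequality, the Picard iterates converge in $L^\infty_tL^2_xH^s_y\cap L^4_tL^\infty_xH^s_y$, $s>\frac12$, for data of small size $\e$ in $L^2_xH^s_y$, given at $t=0$ or at $t=1$. In particular $\int_0^1\|U\|_{L^\infty}^2dt\lesssim\e^2$. Lemma~\ref{tame}, applied to the iterates, propagates $X^\ba$ and gives
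\begin{equation}\label{local}
\begin{gathered}
\|W(1)-W(0)\|_\ba\lesssim\e^2\min_{j=0,1}\|W(j)\|_\ba,\\
\|W(1)-W'(1)\|_{L^2}\simeq\|W(0)-W'(0)\|_{L^2}.
\end{gathered}
\end{equation}
So it suffices to work with $t\ge1$.

\section{Structure of the non-linearity}
\begin{proposition}\label{NF}
Let $W$ solve \eqref{eqW} on an interval $J\subset[1,\infty)$, with $\|W(t)\|_{\ba_0}\le t^{1/4}$. There is $\widetilde W\in C^1(J;Y)$ such that
\[i\partial_t\widetilde W=\frac1{2t}R(\widetilde W)+\mathcal E,\qquad t\|\widetilde W-W\|_Y+t^{1+\gamma}\|\mathcal E\|_Y\lesssim\|W(t)\|_{\ba_0}^3 .\]
\end{proposition}
\begin{proof}
We have $i\partial_tW=\frac1{2t}N^t(W)+\mathcal E_1$, where
\[2t\,\mathcal E_1=(M_t^{-1}-1)N^t(M_tW)+N^t(M_tW)-N^t(W).\]
By \eqref{Mt}, Lemma~\ref{tame} and the algebra property of $Y$, $\|\mathcal E_1\|_Y\lesssim t^{-1-\gamma}\|W\|_{\ba_0}^3$.

The cubic map $P^t=\int_0^t(N^{t'}-R)\,dt'$ is $2\pi$-periodic in $t$, hence bounded on $Y$ uniformly in $t$. Set $\widetilde W=W+\frac i{2t}P^t(W)$. Then
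\[\mathcal E=\mathcal E_1+\frac{P^t(W)}{2t^2}-\frac{dP^t(W)\,\partial_tW}{2t}+\frac{R(W)-R(\widetilde W)}{2t}.\]
Since $\|\partial_tW\|_Y\lesssim t^{-1}\|W\|^3_{\ba_0}$ and $\|W\|_{\ba_0}^2\le t^{1/2}$, the last three terms are $O(t^{-3/2}\|W\|_{\ba_0}^3)$ in $Y$.
\end{proof}

\section{The resonant system}
\subsection{Two coupled Szeg\H o equations}
For $u\in H^{\sigma_1}(\T)$ we set
\begin{gather*}
b=u_0,\qquad f_\pm=\sum_{p\ge1}u_{\pm p}z^p,\qquad v_\pm=b+f_\pm,\\
m_\pm=\|f_\pm\|_{L^2}^2,\qquad F_\pm=(|f_\pm|^2f_\pm|1).
\end{gather*}
Then $e^{-it|D|}u=v_+(z_1)+f_-(z_2)$ with $z_1=e^{i(y-t)}$ and $z_2=e^{-i(y+t)}$. Averaging over $(t,y)$ amounts to averaging over independent $z_1,z_2$. Since $f_-$ and $f_-^2$ have mean zero, the average of the cubic term over $z_2$ is $|v_+|^2v_++2m_-v_++F_-$. The same holds with the signs exchanged, so \eqref{RS} reads
\begin{equation}\label{coupled}
i\dot v_\pm=\Pi(|v_\pm|^2v_\pm)+2m_\mp v_\pm+F_\mp .
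\end{equation}
An equivalent form appears in \cite{GG12b}. The zero mode satisfies
\begin{equation}\label{eqb}
i\dot b=(|b|^2+2m_++2m_-)b+F_++F_- .
\end{equation}
If $u$ has only odd modes, then $b=F_\pm=0$, and \eqref{coupled} reduces to two Szeg\H o equations up to phase factors.

For $v\in L^2_+\cap H^{\sigma_1}$, let $K_vh=\Pi(\bar zv\bar h)$. This antilinear operator has matrix $(v_{j+k+1})$, so it does not depend on the zero mode of $v$. The second Lax pair of the Szeg\H o equation \cite{GG15,GG17} is the identity
\begin{equation}\label{lax}
K_{\Pi(|v|^2v)}=\mathsf T_{|v|^2}K_v+K_v\mathsf T_{|v|^2}-K_v^3 .
\end{equation}
Put $K_\pm=K_{v_\pm}$ and $L_\pm=K_\pm^2\ge0$. Computing matrix entries gives $L_\pm1=\Pi(|f_\pm|^2)$, hence
\begin{equation}\label{ident}
\begin{gathered}
\Pi(|v_\pm|^2)=L_\pm1+\bar bv_\pm,\qquad m_\pm=(L_\pm1|1),\\
F_\pm=(L_\pm v_\pm|1)-bm_\pm .
\end{gathered}
\end{equation}
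As in \cite{GG15}, we pass to a moving frame. Along a solution, define unitary operators by $\dot{\mathcal U}_\pm=-i\mathsf T_{|v_\pm|^2}\mathcal U_\pm$, $\mathcal U_\pm(0)=\mathrm{Id}$, and set
\[q_\pm=\mathcal U_\pm^*1,\qquad w_\pm=\mathcal U_\pm^*v_\pm,\qquad L^0_\pm=L_\pm(0).\]

\begin{proposition}\label{laxprop}
System \eqref{RS} is globally well-posed in $H^{\sigma_1}$. We have $L_\pm=\mathcal U_\pm L^0_\pm\mathcal U_\pm^*$ and
\begin{equation}\label{ODE}
\dot q_\pm=i(L^0_\pm q_\pm+\bar bw_\pm),\qquad \dot w_\pm=-i(2m_\mp w_\pm+F_\mp q_\pm),
\end{equation}
where
\begin{equation}\label{coef}
b=(w_\pm|q_\pm),\quad m_\pm=(L^0_\pm q_\pm|q_\pm),\quad F_\pm=(L^0_\pm w_\pm|q_\pm)-bm_\pm .
\end{equation}
The singular values of $K_\pm$ are conserved, and so are
\[Q=|b|^2+m_++m_-,\qquad I=(L_+v_+|v_+)+(L_-v_-|v_-)+m_+m_- .\]
\end{proposition}
\begin{proof}
The vector field is locally Lipschitz on $H^{\sigma_1}$. By \eqref{coupled} and \eqref{lax},
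\[\dot K_\pm=-i\big(\mathsf T_{|v_\pm|^2}K_\pm+K_\pm\mathsf T_{|v_\pm|^2}-K_\pm^3+2m_\mp K_\pm\big).\]
Antilinearity gives $\dot L_\pm=-i[\mathsf T_{|v_\pm|^2},L_\pm]$, whence the formula for $L_\pm$. Equations \eqref{ODE} and \eqref{coef} follow from \eqref{coupled} and \eqref{ident}. Together with \eqref{eqb}, they yield
\begin{gather*}
\dot m_\pm=-2\im(\bar bF_\pm),\qquad \partial_\tau|b|^2=2\im\big(\bar b(F_++F_-)\big),\\
\partial_\tau(L_\pm v_\pm|v_\pm)=2\im\big(F_\mp(\bar F_\pm+\bar bm_\pm)\big),
\end{gather*}
so $\dot Q=\dot I=0$. Thus the norm $\|u\|_*:=\|u\|_{L^2}+\Tr|K_+|+\Tr|K_-|$ is conserved. By \eqref{trace},
\begin{equation}\label{star}
\|\Phi_\tau u\|_{\ell^1}\lesssim\|\Phi_\tau u\|_*=\|u\|_*\lesssim\|u\|_{H^{\sigma_1}} .
\end{equation}
Since $\|R(u)\|_{H^{\sigma_1}}\lesssim\|u\|_{\ell^1}^2\|u\|_{H^{\sigma_1}}$, solutions are global.
\end{proof}

\subsection{Exponential cascades}
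\begin{proposition}\label{cascade}
For every $\nu\in(0,1]$ there is an open set $\mathcal C_\nu\subset C([0,1];H^{\sigma_1})$, containing a smooth function of $(\xi,y)$, with the following property. For each $g\in\mathcal C_\nu$ there are $\xi_0\in[0,1]$ and $\tau_0$ such that, if $\tau\ge\tau_0$ and $\|g(\xi)-g(\xi_0)\|_{H^{1/2}}\le e^{-(2+\nu)\tau}$, then
\[\sum_{p\ge e^{(2-\nu)\tau}}p\,\big|(\Phi_\tau g(\xi))_p\big|^2\ge\frac12 .\]
\end{proposition}
\begin{proof}
Let $\eta>0$ be small in terms of $\nu$, and put $\delta=\eta^6$. Constants without a subscript are absolute. Let $s_1\ge s_2\ge\dots$ be the singular values of $K_+$, and consider the open invariant condition
\begin{equation}\label{shell}
|s_1^2-2|+\sum_{j\ge2}s_j+|\Tr L_--2|+|Q-2|+|I-4|<\delta .
\end{equation}
Under this condition the eigenvalue $s_1^2$ of $L_+$ is simple. Let $\phi$ be a unit eigenvector, and set
\[r=|(1|\phi)|^2,\qquad \zeta=\bar b\,\frac{(v_+|\phi)}{(1|\phi)}=|b|^2+\bar b\,\frac{(f_+|\phi)}{(1|\phi)} .\]
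By Lemma~\ref{hankel}, $r>0$. Both quantities are independent of the phase of $\phi$ and continuous in $u$. Let $\mathcal V$ be the open set where \eqref{shell} holds and $r<\delta$.

\smallskip\noindent{\bf Step 1: Estimates in $\mathcal V$.}
Lemma~\ref{hankel} gives $(v_+|\phi)=O(\sqrt r)$, and $L_+$ has norm at most $\delta^2$ on $\phi^\perp$. Hence
\begin{equation}\label{plus}
\|L_+1\|+\|L_+v_+\|\lesssim\eta^3,\qquad m_++|F_+|+(L_+v_+|v_+)\lesssim\delta .
\end{equation}
The values of $Q$ and $I$ now give $\|v_-\|^2=2+O(\delta)$ and $(L_-v_-|v_-)=4+O(\delta)$. As $\Tr L_-=2+O(\delta)$, the compression of $L_-$ to $v_-^\perp$ has trace $O(\delta)$. By the Cauchy--Schwarz inequality for $L_-\ge0$, we get $L_-=(\cdot|v_-)v_-+O(\eta^3)$ in operator norm. (This is a quantitative form of the stability of the traveling wave $(1-z/\sqrt2)^{-1}$ proved in \cite{GG10}.) So $m_-=|b|^2+O(\eta^3)$, while $m_-+|b|^2=2+O(\delta)$. From \eqref{ident}, \eqref{eqb} and Lemma~\ref{hankel} we obtain, with errors $O(\eta^3)$,
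\begin{equation}\label{minus}
|b|\approx1,\quad m_-\approx1,\quad F_-\approx b,\quad i\dot b\approx4b,\quad |\zeta-1|\approx\sqrt2 .
\end{equation}

\smallskip\noindent{\bf Step 2: A Riccati equation.}
Along a solution we may take $\phi(\tau)=\mathcal U_+(\tau)\phi(0)$. Then $(1|\phi)=(q_+|\phi(0))$ and $(v_+|\phi)=(w_+|\phi(0))$. By \eqref{ODE},
\begin{align*}
\partial_\tau(1|\phi)&=i(s_1^2+\zeta)(1|\phi),\\
\partial_\tau(v_+|\phi)&=-2im_-(v_+|\phi)-iF_-(1|\phi).
\end{align*}
In $\mathcal V$ we therefore have $\dot r=-2r\im\zeta$ and, by \eqref{minus},
\[\dot\zeta=\big(\overline{\dot b/b}-2im_--is_1^2-i\zeta\big)\zeta-i\bar bF_-=-i(1+\zeta^2)+O(\eta^3).\]
Let $\mathcal V^+=\mathcal V\cap\{\im\zeta>0\}$ and $\mathcal W=\mathcal V^+\cap\{|\re\zeta|\le\eta\}$. In $\mathcal W$ the last relation of \eqref{minus} forces $\im\zeta=1+O(\eta)$, so
\begin{equation}\label{window}
\dot r=-(2+O(\eta))r,\qquad \partial_\tau\re\zeta=(2+O(\eta))\re\zeta+O(\eta^3).
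\end{equation}
Hence an orbit can leave $\mathcal W$ only through $\re\zeta=\pm\eta$. If it reaches one of these two faces, it crosses it outwards and transversally.

\smallskip\noindent{\bf Step 3: Shooting.}
Let $\mathcal C_\nu$ be the open set of paths $g:[0,1]\to\mathcal V^+$ with $\re\zeta(g(0))<-\eta$ and $\re\zeta(g(1))>\eta$. For an example, take
\[v_-=\frac1{1-z/\sqrt2},\qquad f_+=\frac{\sqrt2\,r_0e^{i\psi}z}{1-\sqrt{1-r_0}\,z},\qquad 0<r_0\ll\delta .\]
Here $L_-=(\cdot|v_-)v_-$ has trace $2$, and $K_+$ has rank one with $s_1^2=2$. Moreover $Q=2+2r_0$, $I=4+O(r_0)$, $r=r_0$ and $\zeta=1+\sqrt{2(1-r_0)}\,e^{i\psi}$. Letting $\psi$ run from $5\pi/6$ to $2\pi/3$ gives a smooth element of $\mathcal C_\nu$.

We now use Wa\.zewski's argument. Given $g\in\mathcal C_\nu$, let $J_\pm$ be the set of $\xi$ for which there is $\tau\ge0$ such that the orbit of $g(\xi)$ stays in $\mathcal V^+\cap\{\mp\re\zeta<\eta\}$ on $[0,\tau]$ and satisfies $\pm\re\zeta>\eta$ at time $\tau$. These sets are open and disjoint, with $0\in J_-$ and $1\in J_+$. So some $\xi_0$ lies in neither. By Step 2, the orbit $u$ of $g(\xi_0)$ stays in $\mathcal W$ for all $\tau\ge0$, and
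\begin{equation}\label{rdecay}
r(\tau)\le e^{-(2-C\eta)\tau}.
\end{equation}

\smallskip\noindent{\bf Step 4: Nearby orbits.}
Let $u'$ be the orbit of $g(\xi)$, and let $d=\|g(\xi)-g(\xi_0)\|_{H^{1/2}}$. Denote by $\Delta$ the difference between a quantity for $u'$ and the same quantity for $u$. Bounding operator norms by Hilbert--Schmidt norms gives $\|\Delta L^0_\pm\|\lesssim d$. All the vectors and operators in \eqref{ODE} are bounded, for both orbits. Set
\[D_1=(\|\Delta q_+\|^2+\|\Delta w_+\|^2)^{1/2},\qquad D_2=\|\Delta q_-\|,\qquad D_3=\|\Delta w_-\| .\]
As long as $D_1\le\eta^3$, \eqref{coef} and the bounds \eqref{plus} for $u$ give
\begin{align*}
|\Delta b|+|\Delta m_-|+|\Delta F_-|&\lesssim D_2+D_3+d,\\
|\Delta m_+|+|\Delta F_+|&\lesssim\eta^3(D_1+D_2+D_3)+d .
\end{align*}
We take differences in \eqref{ODE}. The operators $iL^0_+$ and $2im_\pm$ are skew-adjoint, and so is the operator in $\dot q_-=i(L^0_-+(\cdot|w_-)w_-)q_-$. Also $\frac12(|b|+|F_-|)=1+O(\eta^3)$ and $F_+=O(\delta)$ for $u$. We obtain, for the right derivatives,
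\begin{align*}
\dot D_1&\le(1+C\eta^3)D_1+C(D_2+D_3+d),\\
\dot D_2&\le C(D_3+d),\\
\dot D_3&\le C\eta^3(D_1+D_2+D_3)+Cd .
\end{align*}
Thus $D=\eta^2D_1+\eta D_2+D_3$ satisfies $\dot D\le(1+C\eta)D+Cd$ and $D(0)\lesssim d$. It follows that $D_1(\tau)\le C_\eta d\,e^{(1+C\eta)\tau}$.

Suppose that $\tau$ is large and $d\le e^{-(2+\nu)\tau}$. Since $\eta\ll\nu$, a continuity argument gives $D_1\le e^{-\tau}<\eta^3$ on $[0,\tau]$. The top spectral projectors of the two operators $L^0_+$ differ by $O(d)$, because of the spectral gap. So \eqref{rdecay} yields
\[\sqrt{r'(\tau)}\le\sqrt{r(\tau)}+D_1(\tau)+Cd\lesssim e^{-(1-C\eta)\tau}.\]
Hence $1/(8r'(\tau))\ge e^{(2-\nu)\tau}$ for large $\tau$. As $u'$ satisfies \eqref{shell} at all times, Lemma~\ref{hankel} concludes the proof.
\end{proof}

\subsection{Slow growth below $H^1$}
\begin{proposition}\label{slow}
Let $\ba\ge\ba_0$. The functions $G_0$ such that $\|\Phi_\tau G_0\|_{L^2_\xi H^s_y}=O(\tau)$ as $\tau\to+\infty$, for every $s<1$, are dense in $X^\ba$.
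\end{proposition}
\begin{proof}
{\bf Step 1: An invariant measure.}
Let $\mathcal M(n)$ be the set of $h\in L^2_+$ whose Hankel matrix $(h_{j+k})$ has rank $n$. By Kronecker's theorem, it consists of the irreducible fractions $h=P_1/P_2$ with $P_2(0)=1$, no pole in the closed unit disc, and $\max(1+\deg P_1,\deg P_2)=n$. It is a complex submanifold of dimension $2n$, with the coefficients of $P_1,P_2$ as coordinates; see \cite{GG10,GG12a}.

By Proposition~\ref{laxprop}, the K\"ahler manifold
\[\mathcal P=\{u:\bar zf_\pm\in\mathcal M(n)\}\simeq\C\times\mathcal M(n)\times\mathcal M(n)\]
is invariant. System \eqref{RS} is Hamiltonian, being the average of Hamiltonian systems, and so is its restriction to $\mathcal P$. By Liouville's theorem it preserves the volume $\mu$ of the $L^2$ metric, which is a product measure. The sets $\mathcal P_\Lambda=\mathcal P\cap\{Q\le\Lambda,\ \Tr L_\pm\le\Lambda\}$ are invariant. We claim that
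\begin{equation}\label{integrable}
\int_{\mathcal P_\Lambda}\|u\|_{H^s}^2\,d\mu<\infty,\qquad \tfrac12\le s<1 .
\end{equation}

\smallskip\noindent{\bf Step 2: Proof of \eqref{integrable}.}
We work on one factor $\mathcal M(n)$, and let constants depend on $n,\Lambda$. Outside a null set, $f=z\sum_{j=1}^nc_jk_j$, where $k_j=(1-p_jz)^{-1}$ and the $p_j$ are distinct points of the unit disc. The Gram matrix $\mathsf G=((1-p_j\bar p_l)^{-1})$ has the Cauchy determinant
\[\det\mathsf G=\prod_{j<l}|p_j-p_l|^2\Big/\prod_{j,l}(1-p_j\bar p_l).\]
Apply this formula to the $2n$ points $p_j,p_j+\epsilon$, divide by $|\epsilon|^{2n}$ and let $\epsilon\to0$. This shows that the vectors $k_j,\partial_{p_j}k_j$ have Gram determinant $(\det\mathsf G)^4$. So the volume element is $\prod|c_j|^2(\det\mathsf G)^4\,dc\,dp$.

The matrix of $K_f$ is $V\operatorname{diag}(c)V^{\top}$, where $V$ has columns $k_j$. The product of its nonzero singular values is therefore $\det\mathsf G\prod|c_j|$. On $\{\Tr L\le\Lambda\}$ this product is bounded, so the density is $O((\det\mathsf G)^2)$. Next,
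\[\Tr L=\sum_{j,l}c_j\bar c_l(1-p_j\bar p_l)^{-2},\]
and $\det((1-p_j\bar p_l)^{-2})\ge(\det\mathsf G)^2$ by the inequalities of Oppenheim and Hadamard. For fixed $p$, the ellipsoid $\{c:\Tr L\le\Lambda\}$ thus has volume $O((\det\mathsf G)^{-2})$. After integration in $c$, \emph{the density with respect to $dp$ is bounded}.

Let $\rho=1-\max|p_j|$ and $\lambda=1+\rho/2$. By \eqref{trace}, $\|f\|_{L^\infty}\le2\sqrt{n\Lambda}$. The maximum principle outside the disc gives
\[|f(z)|\le\|f\|_{L^\infty}\prod_j\Big|\frac{z-\bar p_j}{1-p_jz}\Big|,\qquad |z|\ge1 .\]
For $|z|=\lambda$ we have $|1-p_jz|\ge(1-|p_j|)/2$, so the square of each factor is $1+(\lambda^2-1)(1-|p_j|^2)|1-p_jz|^{-2}\le11$. The Hankel matrix of $f(\lambda z)$ therefore has bounded norm. It has rank $n$, so its Hilbert--Schmidt norm is bounded too, that is, $\sum_kk\lambda^{2k}|f_k|^2\lesssim1$. Hence $\|f\|_{H^s}^2\lesssim\rho^{1-2s}$. This is integrable in $p$ when $s<1$, and \eqref{integrable} follows.

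\smallskip\noindent{\bf Step 3: Averaging.}
Consider the functions $\chi(\xi)u(\xi)$, where $\chi\in C_c^\infty(\R)$ is real and $u(\xi)$ is a trigonometric polynomial of some degree $n$, smooth in $\xi$, whose coefficients $u_{\pm n}$ are nonzero constants. They are dense in $X^\ba$, and $u(\xi)\in\mathcal P$. For $\omega$ in a small ball of $\C^{4n+1}$ and $\xi\in\operatorname{supp}\chi$, let $u^\omega(\xi)\in\mathcal P$ be obtained by adding $\omega$ to the coordinates of $u(\xi)$. Then $G^\omega:=\chi u^\omega\to\chi u$ in $X^\ba$ as $\omega\to0$.

By compactness, the image of $d\omega$ under $\omega\mapsto u^\omega(\xi)$ is at most $C\mu|_{\mathcal P_\Lambda}$, with $C,\Lambda$ independent of $\xi$. Since $\Phi_\tau(\chi u)=\chi\Phi_{\chi^2\tau}u$, the invariance of $\mu$ and \eqref{integrable} give
\[\sup_\tau\int\|\Phi_\tau G^\omega\|^2_{L^2_\xi H^s_y}\,d\omega<\infty .\]
So, for almost every $\omega$ and all $s<1$, $\int_1^\infty\tau^{-2}\|\Phi_\tau G^\omega\|^2_{L^2_\xi H^s_y}d\tau<\infty$. By Lemma~\ref{tame} and \eqref{star}, the norm changes by a bounded factor on unit time intervals. It is therefore $O(\tau)$.
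\end{proof}

\section{Proofs of the main results}
\subsection{Modified scattering}
By a \emph{resonant solution} we mean a function $G(t)=\Phi_{\frac12\ln t}G_0$, that is, a solution of $i\partial_tG=\frac1{2t}R(G)$.

\begin{proof}[Proof of Theorem~\ref{MS}]
{\bf Step 1: Global bounds.}
Suppose that $\|M_tW\|_Z\le C_0\e$ on $[1,T]$, with $C_0$ large. By Lemma~\ref{tame} and \eqref{local},
\[\|W(t)\|_\ba\lesssim t^{CC_0^2\e^2}\|U_0\|_\ba,\qquad \|W(t)\|_{\ba_0}\lesssim\e t^{\gamma/6}\]
for small $\e$. Proposition~\ref{NF} gives $\|\mathcal E\|_Y\lesssim\e^3t^{-1-\gamma/2}$. For fixed $\xi$,
\[\widetilde W(t+h)=\Phi_{h/2t}\widetilde W(t)-ih\mathcal E(t)+o(h)\quad\text{in }H^{\sigma_1}.\]
The norm $\|\cdot\|_*$ is conserved by $\Phi$, so the upper right derivative of $\|\widetilde W(t,\xi)\|_*$ is $O(\e^3t^{-1-\gamma/2})$. Integrating, and using Proposition~\ref{NF}, \eqref{star} and \eqref{Mt}, we get
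\[\sup_\xi\|W(t,\xi)\|_*+\|\widetilde W(t)\|_Z+\|M_tW(t)\|_Z\lesssim\e ,\]
with a constant independent of $C_0$. This closes the bootstrap and proves \eqref{decay}.

\smallskip\noindent{\bf Step 2: The asymptotic state.}
Let $G_T$ be the resonant solution with $G_T(T)=W(T)$. By \eqref{star}, $\|G_T(t)\|_Z\lesssim\e$ for all $t$. Let $T\le T'\le2T$. Comparing $\widetilde W$ with $G_T$ on $[T,T']$ by Gronwall's lemma, we find
\[\|G_{T'}(T')-G_T(T')\|_{L^2}\lesssim\e^3T^{-\gamma/2}.\]
For $1\le t\le2T$, Lemma~\ref{tame} then gives
\[\|G_{T'}(t)-G_T(t)\|_{L^2}\lesssim\e^3T^{-\gamma/2+C\e^2},\]
and bounds both functions by $CT^{C\e^2}\|U_0\|_\ba$ in $X^\ba$. By interpolation, with $c=(1-\theta)\gamma/4$ and $\e$ small,
\begin{equation}\label{dyadic}
\|G_{T'}(t)-G_T(t)\|_{\theta\ba}\lesssim\e^{2(1-\theta)}T^{-c}\|U_0\|_\ba .
\end{equation}
So $G_T$ converges to a resonant solution $G$ as $T\to\infty$. Since $G_t(t)=W(t)$, summing over $T=2^jt$ gives
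\begin{equation}\label{conv}
\|W(t)-G(t)\|_{\theta\ba}\lesssim\e^{2(1-\theta)}t^{-c}\|U_0\|_\ba .
\end{equation}
The theorem follows with $G_0=G(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MWO}]
Let $G$ be the resonant solution with $G(1)=G_0$. By \eqref{star}, Lemma~\ref{tame} and \eqref{Mt},
\[\|G(t)\|_\ba\le t^{C\e^2}\|G_0\|_\ba,\qquad \|G(t)\|_Z+\|M_tG(t)\|_Z\le C_0\e .\]
Let $W_T$ solve \eqref{eqW} with $W_T(T)=G(T)$. Suppose that, for all $T<T_*$, $W_T$ exists on $[1,T]$ and satisfies $\|M_tW_T(t)\|_Z\le3C_0\e$. Then $\|W_T(t)\|_\ba\le T^{C\e^2}\|G_0\|_\ba$, and likewise with $\ba_0$.

Let $T\le T'\le2T$ and $T'<T_*$. On $[T,T']$, Proposition~\ref{NF} applies to $W_{T'}$, and $\|\widetilde W_{T'}\|_Z\lesssim\e$. Comparison with $G$ gives $\|W_{T'}(T)-W_T(T)\|_{L^2}\lesssim\e^3T^{-\gamma/2}$. We propagate this backwards by Lemma~\ref{tame} and interpolate:
\begin{equation}\label{dyadic2}
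\|W_{T'}(t)-W_T(t)\|_{\theta\ba}\lesssim\e^{2(1-\theta)}T^{-c}\|G_0\|_\ba,\qquad1\le t\le T .
\end{equation}
Summing from $W_t(t)=G(t)$, we get
\[\|W_T(t)-G(t)\|_{\theta\ba}\lesssim\e^{2(1-\theta)}t^{-c}\|G_0\|_\ba .\]
With $\ba=\ba_0$, this improves our assumption to $\|M_tW_T(t)\|_Z\le2C_0\e$. If $T_*$ is finite, the $W_T$ are uniformly bounded in $X^\ba$, so continuous dependence extends the assumption beyond $T_*$. It holds for $T_*$ near $1$, hence for $T_*=\infty$. By \eqref{dyadic2}, $W_T$ converges to a solution on $[1,\infty)$ with the required bounds. We extend it to $[0,1]$ by \eqref{local}.
\end{proof}

\begin{remark}\label{noloss}
For data small in $S^+$, $N>2$, both theorems give convergence in $S$. Take $\ba_0=(2,N,0)$, $\ba=(2,N,N+8)$ and $\theta$ close to $1$. Only the $L^2_\xi H^N_y$ norm is missing. Let $n(t)$ be the $H^1_\xi H^N_y$ norm of $W$, $G$ or $W_T$, for $t\le2T$. We have $\|\partial_\xi V\|_{L^2_\xi\ell^1}\lesssim\|V\|_{\ba_0}$ and $\|V\|^2_{L^\infty_\xi H^N_y}\lesssim\|V\|_{\ba_0}\|V\|_{H^1_\xi H^N_y}$. The product rule then gives
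\[t|\dot n|\lesssim\e^2n+T^{C\e^2}n^{1/2},\]
so $n\lesssim T^{C\e^2}$ for $W$ in the first proof, and for $G$ and $W_T$ in the second. The proof of Proposition~\ref{NF} works with the algebras $H^1_\xi H^N_y$ and $(L^2\cap C_0)_\xi H^N_y$ in place of $X^{\ba_0}$ and $Y$. Finally, each difference $\Delta$ estimated above is already known to be $O(T^{-c})$ in the relevant sup norm, so
\[t\|\partial_t\Delta\|_{L^2_\xi H^N_y}\lesssim\e^2\|\Delta\|_{L^2_\xi H^N_y}+T^{-c+C\e^2}.\]
Hence the differences in \eqref{dyadic} and \eqref{dyadic2} are $O(T^{-c/2})$ in $L^2_\xi H^N_y$.
\end{remark}

\subsection{Growth of Sobolev norms}
Fix $\theta$ close to $1$ and $\lambda\in(1,2)$. Under the assumption of Theorem~\ref{generic}(2) we require $\frac3{2\theta\alpha}+\frac1{2\theta\sigma}<1$, and under that of (4) we require $\lambda b_1<\frac32$. We shall use Theorems~\ref{MS} and~\ref{MWO} for finitely many choices of the indices, and $\e$ is chosen afterwards. The limits constructed in their proofs do not depend on the indices. Write $\Omega U_0=G_0$ for the map given by Theorem~\ref{MS}.

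\begin{lemma}\label{transfer}
The map $\Omega:B_\e\to X^{\theta\ba_0}$ is continuous. If $U_0\in B_\e$ is a Schwartz function, then $\Omega U_0\in X^{10\bb}$. If moreover $G^n\to\Omega U_0$ in $X^{\lambda\bb}$, then $G^n=\Omega U_0^n$ for large $n$, with $U_0^n\to U_0$ in $B$.
\end{lemma}
\begin{proof}
Take two pairs $(U_0,G_0)$, $(U_0',G_0')$ of size $O(\e)$, each given by one of the two theorems, with base index $\ba_0$ or $\theta\ba_0$. Let $d_1=\|U_0-U_0'\|_{L^2}$ and $d_2=\|G_0-G_0'\|_{L^2}$. We go to time $t$ with one flow and return with the other. Lemma~\ref{tame} and \eqref{local} give, for all $t\ge1$,
\[d_1\lesssim t^{C\e^2}(t^{-c}+d_2),\qquad d_2\lesssim t^{C\e^2}(t^{-c}+d_1).\]
Since $C\e^2<c$, we have $d_1\to0$ if and only if $d_2\to0$. In particular, a pair given by Theorem~\ref{MWO} with $U_0\in B_\e$ satisfies $\Omega U_0=G_0$.

The map $\Omega$ is bounded into $X^{\theta'\ba_0}$ for a fixed $\theta'\in(\theta,1)$, so interpolation gives its continuity. The second claim is Theorem~\ref{MS} with $\ba=11\bb$. For the last, apply Theorem~\ref{MWO} to $G^n$, with base index $\theta\ba_0$ and $\ba=\lambda\bb$. The data $U_0^n$ so obtained are bounded in $\Sigma^{\lambda'\bb}$ for some $\lambda'>1$, and tend to $U_0$ in $L^2$. So they converge in $\Sigma^\bb\subset B$.
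\end{proof}

From now on $c$ is the exponent of Theorem~\ref{MS} for $\ba=\ba_0$. Let $0<\varrho\le\sqrt c$, let $g\in\mathcal C_\nu$, and let $\xi_0$ be given by Proposition~\ref{cascade}. Suppose that $\Omega U_0$ takes values $\varrho g(\xi)$ with
\[\|g(\xi)-g(\xi_0)\|_{H^{1/2}}\le t^{-\varrho^2(1+\nu/2)}\]
on a set of measure $\ell(t)$. We use $\Phi_\tau(\varrho u)=\varrho\Phi_{\varrho^2\tau}u$, apply Proposition~\ref{cascade} at time $\frac12\varrho^2\ln t$, and compare $W$ with $G$ in $L^2_\xi H^{1/2}_y$. For $s>\frac12$ and large $t$, this gives
\begin{equation}\label{lower}
\|U(t)\|_{L^2_xH^s_y}\ge t^{\varrho^2(1-\nu/2)(s-1/2)}\Big(\varrho\sqrt{\ell(t)/2}-Ct^{-c}\Big).
\end{equation}
Call $u_*$ \emph{cascading} if $u_*=g(\xi_0)$ for some $g\in\mathcal C_1$. There is a smooth cascading function. By \eqref{lower}, if $u_*$ is cascading and $\Omega U_0=\varrho u_*$ on an interval, then
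\begin{equation}\label{flat}
\underline\kappa_s(U_0)\ge\varrho^2(2s-1)/4\qquad\text{for all }s>\tfrac12 .
\end{equation}
Fix a cutoff $\chi\in C^\infty_c(\R)$ equal to $1$ near $0$.

\begin{proof}[Proof of Theorem~\ref{rate}]
The upper bound is contained in \eqref{decay}. For the lower bound, take $G_0=\varrho\chi(\xi)u_*$ with $u_*$ smooth and cascading. Theorem~\ref{MWO} gives $U_0$ with $\|U_0\|_B\le C\varrho$. Choose $\varrho=\e/2C$ and apply \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Lemma~\ref{transfer}, the preimage under $\Omega$ of a dense subset of $X^{\lambda\bb}$ is dense in $B_\e$. Also, $U_0\mapsto U(t)$ is continuous into $L^2$, so $\|U(t)\|_{L^2_xH^s_y}$ is lower semicontinuous on $B_\e$. For any function $h>0$, the set
\begin{equation}\label{Gdelta}
\Big\{\limsup_{t\to\infty}\frac{\|U(t)\|_{L^2_xH^s_y}}{h(t)}=\infty\Big\}=\bigcap_n\bigcup_{t>n}\big\{\|U(t)\|_{L^2_xH^s_y}>nh(t)\big\}
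\end{equation}
is therefore a $G_\delta$.

\smallskip
(1) Functions with compact support in $\xi$ are dense in $X^{\lambda\bb}$. To such a function add $\varrho\chi(\xi-j)u_*$, with $u_*$ smooth and cascading. Choose $j$ so that the supports are disjoint, and then let $\varrho\to0$. By \eqref{flat}, this proves the first statement. The second follows from \eqref{Gdelta}, with $s$ rational and $M$ an integer.

\smallskip
(2) For $j\in\Z$ and rational $\varrho\in(0,\sqrt c\,]$, let
\[\mathcal O_{\nu,j,\varrho}=\{U_0\in B_\e:\ \varrho^{-1}(\Omega U_0)(j+\cdot)|_{[0,1]}\in\mathcal C_\nu\},\qquad \mathcal O_\nu=\bigcup_{j,\varrho}\mathcal O_{\nu,j,\varrho}.\]
These sets are open by Lemma~\ref{transfer}. The set $\mathcal O_\nu$ is dense: repeat the argument of (1) with a compactly supported smooth extension of a smooth element of $\mathcal C_\nu$. So far we have not used the assumption of (2).

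Under that assumption, $X^{\theta\ba_0}\subset H^\beta_\xi H^{1/2}_y$ for some $\beta>\frac32$. So $\Omega U_0$ is Lipschitz in $\xi$ with values in $H^{1/2}$. For $U_0\in\mathcal O_{\nu,j,\varrho}$ we get $\ell(t)\gtrsim t^{-\varrho^2(1+\nu/2)}\ge t^{-3c/2}$, and \eqref{lower} yields
\[\underline\kappa_s(U_0)\ge\varrho^2\Big(s-1-\frac{\nu s}2\Big).\]
Given $s>1$, this is positive for small $\nu$.

\smallskip
(3) By Proposition~\ref{slow} and Theorem~\ref{MS}, a dense set of data satisfies $\|U(t)\|_{L^2_xH^s_y}=O(\ln t)$ for all $s<1$. Interpolating with the $L^2_xH^\sigma_y$ bound in \eqref{decay} gives $\overline\kappa_1\le C\e^2\frac{1-s}{\sigma-s}$. Now let $s\to1$.

\smallskip
(4) Let $\mathcal G_\varrho$ be the intersection of the sets \eqref{Gdelta} with $h(t)=t^{\varrho^2(2s-1)/8}$, over rational $s>\frac12$. We show that this $G_\delta$ set is dense in $\mathcal O_{1,j,\varrho}$. Take a Schwartz function $U_0\in\mathcal O_{1,j,\varrho}$. Then $G_0=\Omega U_0\in X^{10\bb}$ is of class $C^2$ in $\xi$ with values in $H^{2b_2}$, and $G_0(\xi_1)/\varrho$ is cascading for some $\xi_1$. Put
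\[G^n(\xi)=G_0(\xi)+\chi(n(\xi-\xi_1))\big(G_0(\xi_1)-G_0(\xi)\big).\]
The correction is supported in a fixed interval. It is $O(n^{-3/2})$ in $L^2_\xi H^{2b_2}_y$ and $O(n^{1/2})$ in $H^2_\xi L^2_y$. Since $\lambda b_1<\frac32$, it tends to $0$ in $X^{\lambda\bb}$. By Lemma~\ref{transfer} and \eqref{flat}, $U_0$ is a limit of elements of $\mathcal G_\varrho$.

Thus each set $\mathcal O_{1,j,\varrho}\setminus\mathcal G_\varrho$ is meagre, and so is $B_\e\setminus\mathcal O_1$. Hence $\bigcup_\varrho\mathcal G_\varrho$ contains a dense $G_\delta$ subset of $B_\e$. Its elements satisfy $\overline\kappa_s>0$ for all $s>\frac12$, by monotonicity in $s$.
\end{proof}

\section{Appendix}
The first result shows that $1/r$ bounds from below the frequency of the bubble in Section 4.2.

\begin{lemma}\label{hankel}
Let $f=\sum_{p\ge1}f_pz^p$. Suppose that the singular values of $K=K_f$ satisfy $1\le s_1\le2$ and $\sum_{j\ge2}s_j\le\delta\le\frac1{24}$. Let $\phi$ be a unit eigenvector of $K^2$ for $s_1^2$, and let $r=|(1|\phi)|^2$. Then $r>0$ and
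\[|(f|\phi)|=s_1\sqrt r\,\big(1+O(r+\delta)\big),\qquad \sum_{p>1/(8r)}p|f_p|^2\ge\frac12 .\]
\end{lemma}
\begin{proof}
We choose the phase of $\phi$ so that $K\phi=s_1\phi$. Recall that $(Kh|h')=(Kh'|h)$ and $K\mathsf T_z=\mathsf T_{\bar z}K$. Write $z\phi=\lambda\phi+h$ with $h\perp\phi$. Applying $K$ gives
\[s_1\mathsf T_{\bar z}\phi=s_1\bar\lambda\phi+Kh,\qquad Kh\perp\phi,\qquad \|Kh\|\le\delta\|h\| .\]
We have $\|\mathsf T_{\bar z}\phi\|^2=1-r$ and $|\lambda|^2=1-\|h\|^2$. Taking norms, we find $\|h\|^2\le2r$. Since $f=zK1$ and $(K1|\phi)=s_1(\phi|1)$,
\[(f|\phi)=(K1|\mathsf T_{\bar z}\phi)=\lambda s_1(\phi|1)+O(\delta\sqrt r).\]
This is the first estimate.

Let $\Gamma=(f_{j+k+1})$. By the theorem of Adamyan, Arov and Krein \cite[Chapter 4]{P}, $\Gamma=\Gamma_0+\Gamma_1$, where both are Hankel matrices, $\operatorname{rank}\Gamma_0\le1$ and $\|\Gamma_1\|=s_2$. As $s_{j+1}(\Gamma_1)\le s_j$, we have $\Tr|\Gamma_1|\le3\delta$. By \eqref{trace}, $\Gamma_1$ has norm at most $6\delta$ on $\ell^\infty$. The matrix $\Gamma_0$ has the form $(a\beta^{j+k})$ with $|\beta|<1$, so the largest entry of $\Gamma_0\bar\phi$ is the one of index $0$. From $s_1\phi=\Gamma_0\bar\phi+\Gamma_1\bar\phi$ we deduce
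\[s_1\|\phi\|_{\ell^\infty}\le s_1|\phi_0|+12\delta\|\phi\|_{\ell^\infty}.\]
So $\|\phi\|_{\ell^\infty}\le2\sqrt r$, and in particular $r>0$. For $n=\lfloor1/(8r)\rfloor$ we get $\|\mathsf T_{\bar z}^n\phi\|^2\ge1-4nr\ge\frac12$. Therefore
\[\sum_{p>n}(p-n)|f_p|^2=\|\mathsf T^n_{\bar z}K\|_{HS}^2\ge\|\mathsf T^n_{\bar z}K\phi\|^2\ge\frac12 .\qedhere\]
\end{proof}

The second result shows that \eqref{adm} is sharp for the decay estimate, except possibly in the case of equality.

\begin{proposition}\label{sharp}
Let $\ba=(a_1,a_2,0)$ with $a_1,a_2>0$ and $\frac1{2a_1}+\frac1{a_2}>1$. There are no $\e,C>0$ such that every global solution with Schwartz datum and $\|U_0\|_\ba\le\e$ satisfies $\|U(t)\|_{L^\infty}\le Ct^{-1/2}\|U_0\|_\ba$ for $t\ge1$.
\end{proposition}
\begin{proof}
Suppose that there are. Let $u\in L^2_+$ be smooth, and let $\mathcal FU_0=\chi(\Lambda\xi)u(y)$ with $\Lambda\ge1$. On $L^2_+$, system \eqref{coupled} is the Szeg\H o equation and $e^{-it|D|}$ is a translation. Consider the datum $\varrho U_0$ at time $t=\exp(2\tau/\varrho^2)$, with $\tau>0$ fixed, and let $\varrho\to0$. By \eqref{local}, \eqref{conv} and \eqref{Mt}, $\varrho^{-1}(M_tW)(t,0,\cdot)\to\Phi_\tau u$ in $H^{\sigma_1}$. So \eqref{factor} gives
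\begin{equation}\label{false}
\sup_{\tau>0}\|\Phi_\tau u\|_{L^\infty}\lesssim\|U_0\|_\ba\lesssim\Lambda^{-1/2}\big(\Lambda^{a_1}\|u\|_{L^2}+\|u\|_{H^{a_2}}\big).
\end{equation}

We use the following facts from \cite[Theorem 1.1 and its corollaries]{GG12a}. An open dense subset of $\mathcal M(n)$ is diffeomorphic to
\[\{\lambda_1>\mu_1>\dots>\lambda_n>\mu_n>0\}\times\T^{2n},\]
where $\lambda_j$ and $\mu_j$ are the singular values of $(u_{j+k})$ and $(u_{j+k+1})$. The Szeg\H o flow is linear on each torus, with frequencies $\lambda_j^2,-\mu_j^2$. Each torus contains a symbol for which both matrices are nonnegative. The value of this symbol at $y=0$ is the sum of the two traces, namely $\sum(\lambda_j+\mu_j)$.

For $z^{n-1}\in\mathcal M(n)$, all the $\lambda_j$ equal $1$. Choose $u$ in the above set, very close to $z^{n-1}$, with rationally independent frequencies. Its forward orbit is dense in its torus, so the left side of \eqref{false} is at least $n/2$. With $\Lambda=n^{a_2/a_1}$, the right side is $O(n^{a_2(1-1/(2a_1))})=o(n)$. This is a contradiction.
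\end{proof}

\end{document}
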